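\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title[Bohr and Favard constants on spheres]{The Bohr constant on spheres of every dimension and its uniform separation from the Favard constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $H(S^d)$ and $K(S^d)$ be the best coefficients of $n^{-2}$ in the Bohr--Favard inequality and in the estimate of best uniform approximation for functions on $S^d$ with bounded Laplacian. Solyanik found $H(S^d)$ for $d=2,3,4,6$ and left open whether $K(S^d)<H(S^d)$.

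We determine $H(S^d)$ for every $d\geq2$, together with its analogue for every positive power of the Laplacian. We then prove that $K(S^d)\leq(1-c)H(S^d)$ for all $d\geq2$, with an \emph{absolute} constant $c>0$. As $d\to\infty$, we have $H(S^d)\sim d/2$, and all limit points of $K(S^d)/H(S^d)$ lie between $e^{-2}$ and $0.995$. The exact value of $K(S^d)$ is not obtained.
\end{abstract}
\maketitle

\section{The periodic Bohr and Favard constants}

Let $f$ be $2\pi$-periodic, with $\|f^{(r)}\|_\infty\leq1$. If its Fourier coefficients vanish for $|k|<n$, then
\begin{equation}\label{eq:circle}
 \norm f_\infty\leq\frac{K_r}{n^r},\qquad K_r=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}}.
\end{equation}
This is due to Bohr~\cite{Bohr} for $r=1$ and to Favard~\cite{Favard36} in general. Without the condition on the coefficients, the same number bounds the uniform distance from $f$ to the trigonometric polynomials of degree less than $n$~\cite{Favard37}. Neither estimate can be improved for any $n$.

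Two symmetries of the circle lie behind these facts. The dilation $\theta\mapsto n\theta$ produces all the extremal functions from a single one, so that the constants are exactly proportional to $n^{-r}$. Translation by $\pi/n$ changes only the sign of the extremal function in~\eqref{eq:circle}, so that its best approximant is zero and the two constants agree. A sphere of higher dimension has neither symmetry. We shall find a substitute for the first and estimate the effect of losing the second.

\section{The two problems on the sphere}

Let $d\geq2$. Denote by $\sigma$ the normalized surface measure on $S^d\subset\R^{d+1}$, by $\Delta$ the Laplace--Beltrami operator, and by $\mathcal H_{<n}$ the space of spherical polynomials of degree less than $n$. Let $E_{n-1}(f)$ be the uniform distance from $f$ to $\mathcal H_{<n}$. For real $r>0$ put
\begin{align*}
 H_r(n,S^d)&=\sup\bigl\{\norm f_\infty:\ f\perp\mathcal H_{<n},\ \|(-\Delta)^{r/2}f\|_\infty\leq1\bigr\},\\
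 K_r(n,S^d)&=\sup\bigl\{E_{n-1}(f):\ \|(-\Delta)^{r/2}f\|_\infty\leq1\bigr\},
\end{align*}
where $f$ is smooth and complex-valued. The \emph{Bohr constant} and the \emph{Favard constant} are
\[
 H_r(S^d)=\sup_{n\geq1}n^rH_r(n,S^d),\qquad K_r(S^d)=\sup_{n\geq1}n^rK_r(n,S^d).
\]
We omit the index $r$ when $r=2$.

The finiteness of $K(S^d)$ and $H(S^d)$ goes back to Pawelke~\cite{Pawelke} and Kamzolov~\cite{Kamzolov}. Sharp constants were recently studied by Solyanik~\cite{Solyanik}, whose notation we use. He expressed $H(n,S^d)$ through a weighted $L^1$ extremal polynomial. For $d=2,3,4,6$ he found $\lim n^2H(n,S^d)$ and showed, by arguments adapted to each dimension, that it equals $H(S^d)$. For $d=2,3$ he identified $H(n,S^d)$ with the error of the best linear approximation method and proved that $K(n,S^d)<H(n,S^d)$ for each $n\geq2$. His quantitative gap on $S^2$ is of order $n^{-7}$. He left open the Bohr constant in the remaining dimensions and, in every dimension, the inequality $K(S^d)<H(S^d)$.

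We settle both questions. Theorem~\ref{thm:Bohr} states that, for all $d\geq2$ and $r>0$,
\[
 H_r(S^d)=\lim_{n\to\infty}n^rH_r(n,S^d)=\beta_{d,r},
\]
where $\beta_{d,r}$ is given explicitly by one entire function. For $d\geq3$ this is the H\"ormander--Bernhardsson function of dimension $d-2$. Theorem~\ref{thm:gap} gives
\[
 K_r(n,S^d)\leq(1-\delta_{d,r})H_r(n,S^d),\qquad n\geq2,
\]
with $\delta_{d,r}>0$, and hence $K_r(S^d)<H_r(S^d)$. For the Laplacian itself, Theorem~\ref{thm:dimension} makes the separation uniform in the dimension as well:
\[
 K(S^d)\leq(1-c)H(S^d),\qquad d\geq2.
\]
Theorem~\ref{thm:lower} shows that the ratio $K(S^d)/H(S^d)$ is also bounded away from zero. It also raises the lower bound for $K(S^2)$ from the value $\pi^2/8$ of~\cite{Solyanik} to $4\pi^2/27$.

In Sections~\ref{sec:mixture} and~\ref{sec:beta} we write the Green kernel as a positive combination of monomials and approximate each of them. Section~\ref{sec:doubling} compares the degrees $n$ and $2n$, and Section~\ref{sec:limit} computes the limit. The gap in a fixed dimension is proved in Section~\ref{sec:gap}. Large dimensions require a different argument, based on the Euclidean heat flow at complex times; it occupies Sections~\ref{sec:heat} and~\ref{sec:dimension}. The lower bounds are in Section~\ref{sec:lower}. Throughout,
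\[
 a=d/2,
\]
and $\mathcal E_1,\mathcal E_2,\ldots$ are independent exponential random variables of mean one.

\section{Green kernels as mixtures of beta kernels}\label{sec:mixture}

We need a representation of $(-\Delta)^{-r/2}$ whose form does not depend on the dimension. For $b>0$ and integers $m\geq0$ put
\[
 d\nu_b=\frac{x^{b-1}(1-x)^{a-1}}{B(b,a)}\,dx,\quad
 P^b_m(x)=\frac{B(b,a)}{B(b+m,a)}\,x^m,\quad
 \lambda^b_m=m(m+a+b-1).
\]
Thus $\nu_b$ is a probability measure on $[0,1]$ and $P^b_m\,d\nu_b=d\nu_{b+m}$. The Jacobi operator $L=x(1-x)\partial_x^2+(b-(a+b)x)\partial_x$ satisfies
\begin{equation}\label{eq:death}
 LP^b_m=\lambda^b_m(P^b_{m-1}-P^b_m),\qquad m\geq1.
\end{equation}
It arises on the sphere in two ways:
\begin{enumerate}
\item[(I)] $b=a$, $x=(1+\omega\cdot\eta)/2$, and $L=\Delta$, acting on all functions;
\item[(II)] $b=1/2$, $x=(\omega\cdot\eta)^2$, and $L=\Delta/4$, acting on even functions.
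\end{enumerate}
In both cases $x$ has distribution $\nu_b$ when $\omega$ is fixed and $\eta$ has distribution $\sigma$. We write $(P*g)(\omega)=\int P(x)g(\eta)\,d\sigma(\eta)$, and similarly for measures.

Fix $r>0$, and for $m\geq1$ define
\[
 Z^b_m=\sum_{k\geq m}\frac{\mathcal E_k}{\lambda^b_k},\qquad
 C^b_m=\frac{\E(Z^b_m)^{r/2}}{\Gamma(1+r/2)},\qquad c^b_m=C^b_m-C^b_{m+1}>0.
\]
Each $C^b_m$ is strictly decreasing in $b$. The mean of $mZ^b_m$ tends to one and its variance tends to zero. Each of its positive moments stays bounded, by Minkowski's inequality. Hence
\begin{equation}\label{eq:Cm}
 C^b_m\sim\frac{m^{-r/2}}{\Gamma(1+r/2)},\qquad m\to\infty.
\end{equation}
For $r=2$ we simply have $c^b_m=1/\lambda^b_m$.

The next lemma integrates a known expansion of the Wright--Fisher transition density; see~\cite{GS}, and~\cite{BG} for the sphere. We include the short proof.

\begin{lemma}\label{lem:mixture}
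In either case, every smooth $g$ of mean zero, even in case \textup{(II)}, satisfies
\begin{equation}\label{eq:mixture}
 (-L)^{-r/2}g=\sum_{m=1}^\infty c^b_m\,P^b_m*g.
\end{equation}
\end{lemma}
\begin{proof}
We omit $b$ and put $Z_0=\infty$. By~\eqref{eq:death}, $L$ acts on the functions $P_m*g$ as the generator of the Markov chain that jumps from $m$ to $m-1$ at rate $\lambda_m$. Starting this chain at $M$ gives
\[
 e^{tL}(P_M*g)=\sum_{m=0}^M\Prob(Z_{m+1}\leq t+Z_{M+1}<Z_m)\,P_m*g,\qquad t>0.
\]
As $M\to\infty$, we have $P_M*g\to g$ uniformly and $Z_{M+1}\to0$ almost surely. The probability vectors therefore converge in $\ell^1$. Since $\norm{P_m*g}_\infty\leq\norm g_\infty$ and $P_0*g=0$, we obtain
\[
 e^{tL}g=\sum_{m\geq1}\Prob(Z_{m+1}\leq t<Z_m)\,P_m*g.
\]
Integration against $t^{r/2-1}dt/\Gamma(r/2)$ proves~\eqref{eq:mixture}.
\end{proof}

\section{Best \texorpdfstring{$L^1$}{L1} approximation of the beta kernels}\label{sec:beta}

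Fix $b>0$ and $n\geq1$, and let $q$ be the monic polynomial of degree $n$ with least norm in $L^1(\nu_b)$. It has simple zeros $x_1,\ldots,x_n\in(0,1)$, and $s=\sgn q$ is orthogonal, with respect to $\nu_b$, to all polynomials of degree less than $n$; see~\cite[Lemma~4.1]{Solyanik}. As in that paper, we interpolate at these zeros.

Put $A_n=q/q(1)$. Let $N_n$ be the sum of $n$ independent geometric variables, the $j$th of which takes the value $k\geq1$ with probability $(1-x_j)x_j^{k-1}$. If $h_k$ denotes the complete homogeneous symmetric polynomial of degree $k$, with $h_k=0$ for $k<0$, then
\begin{equation}\label{eq:N}
 \Prob(N_n=k)=q(1)\,h_{k-n}(x_1,\ldots,x_n),\qquad
 \E\,x^{-N_n}=\frac1{A_n(x)}\quad(x>\max_jx_j).
\end{equation}
Let $R_m$ be the difference between $P^b_m$ and its interpolant at $x_1,\ldots,x_n$, and put
\[
 \phi^b_n(m)=\min_{\deg p<n}\|P^b_m-p\|_{L^1(\nu_b)},\qquad
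 w(m)=\frac{\Gamma(m+a+b-1)}{\Gamma(m+b)}.
\]

\begin{lemma}\label{lem:beta}
For every $m\geq0$,
\begin{gather}
 R_m(x)=P^b_m(x)\,A_n(x)\,\E\bigl[x^{-N_n};\,N_n\leq m\bigr],\label{eq:R}\\
 \phi^b_n(m)=\norm{R_m}_{L^1(\nu_b)}=\int s\,d\nu_{b+m}
 =\frac{\E[w(N_n);\,N_n\leq m]}{\E\,w(N_n)}.\label{eq:phi}
\end{gather}
\end{lemma}
\begin{proof}
The interpolation remainder of $x^m$ is $q(x)h_{m-n}(x_1,\ldots,x_n,x)$. Expanding the second factor in powers of $x$ and using~\eqref{eq:N} gives~\eqref{eq:R}. Hence $sR_m=|R_m|$. For $\deg p<n$, the integral of $s(P^b_m-p)$ does not depend on $p$. This proves the first two equalities in~\eqref{eq:phi}.

For $y>0$, the density of $\nu_y-\nu_{y+1}$ is the derivative of $x^y(1-x)^a/(yB(y,a))$. Taking $y=b+m-1$ and integrating by parts, we find for $m\geq1$ that
\[
 \phi^b_n(m)-\phi^b_n(m-1)=\frac{2w(m)}{\Gamma(a)}\sum_{j=1}^nv_jx_j^{m-1},\qquad
 v_j=x_j^b(1-x_j)^a\sgn q'(x_j).
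\]
The left-hand side vanishes for $1\leq m<n$, so the numbers $v_j$ are proportional to $1/q'(x_j)$. The sum is then a constant multiple of $h_{m-n}(x_1,\ldots,x_n)$, that is, of $\Prob(N_n=m)$. The constant is determined by $\phi^b_n(0)=0$ and $\lim_{m\to\infty}\phi^b_n(m)=s(1)=1$.
\end{proof}

The proportionality of $v_j$ and $1/q'(x_j)$ is the polynomial counterpart of an identity for entire extremals proved in~\cite{GRR,Gorbachev1}.

\begin{proposition}\label{prop:fixed}
For all $n\geq1$ and $r>0$,
\begin{equation}\label{eq:fixed}
 H_r(n,S^d)=\sum_{m\geq n}c^a_m\phi^a_n(m),\qquad
 2^rH_r(2n,S^d)\geq\sum_{m\geq n}c^{1/2}_m\phi^{1/2}_n(m).
\end{equation}
\end{proposition}
\begin{proof}
In case (I), a function $g\perp\mathcal H_{<n}$ satisfies $P^a_m*g=R_m*g$. Lemmas~\ref{lem:mixture} and~\ref{lem:beta} therefore bound $H_r(n,S^d)$ above by the first sum.

For the lower bounds fix $\omega$ and take $g(\eta)=s(x)$. This zonal function is orthogonal to $\mathcal H_{<n}$ in case (I). In case (II) it is orthogonal to all odd powers of $\omega\cdot\eta$ and to the even powers below $2n$, hence to $\mathcal H_{<2n}$. The smooth functions $e^{\varepsilon\Delta}g$ have the same orthogonality and are bounded by one. Apply~\eqref{eq:mixture} to them at the point $\omega$ and let $\varepsilon\to0$. The right-hand side tends to $\sum c^b_m\phi^b_n(m)$ by dominated convergence. Finally, $(-L)^{-r/2}=2^r(-\Delta)^{-r/2}$ in case (II).
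\end{proof}

Since $\phi^a_n\leq1$ and $\lambda^a_m\geq m(m+1)$, we have in particular
\begin{equation}\label{eq:trivial}
 H(n,S^d)\leq1/n.
\end{equation}

\section{Doubling the degree}\label{sec:doubling}

The two sums in~\eqref{eq:fixed} differ only in the parameter $b$. Comparing them gives the substitute for dilation that we need.

\begin{theorem}\label{thm:doubling}
For all $d\geq2$, $r>0$, and $n\geq1$,
\[
 H_r(n,S^d)<2^rH_r(2n,S^d).
\]
\end{theorem}

\begin{lemma}\label{lem:monotone}
For fixed $n$ and $m$, the error $\phi^b_n(m)$ is nonincreasing in $b>0$.
\end{lemma}
\begin{proof}
Let $\delta>0$ and $\gamma(y)=B(y,a)/B(y+\delta,a)$. This function is known to be completely monotone (see~\cite{BI}). Indeed, integrating the formula for $(\log\Gamma)''$ twice gives
\[
 \log\gamma(y)=\int_0^\infty e^{-yt}\,\frac{(1-e^{-at})(1-e^{-\delta t})}{t(1-e^{-t})}\,dt,\qquad y>0,
\]
and the exponential series shows that $\gamma$ is the Laplace transform of a positive measure on $[0,\infty)$. Consequently there is a random variable $U\in(0,1]$ with $\E\,U^k=\gamma(b+k)/\gamma(b)$ for all $k\geq0$.

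The operator $\mathcal Tp(x)=\E\,p(Ux)$ is positive on $C[0,1]$ and preserves the degree of a polynomial. By the choice of $U$,
\[
 \mathcal TP^b_k=P^{b+\delta}_k,\qquad k\geq0.
\]
It follows that $\int\mathcal Tp\,d\nu_{b+\delta}=\int p\,d\nu_b$ for polynomials, and then for all continuous $p$. Since $|\mathcal Tp|\leq\mathcal T|p|$, we obtain
\[
 \|P^{b+\delta}_m-\mathcal Tp\|_{L^1(\nu_{b+\delta})}\leq\|P^b_m-p\|_{L^1(\nu_b)}.
\]
Now minimize over $\deg p<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $N_n$ and $w$ correspond to $b=1/2$. Since $a>1/2$, Lemma~\ref{lem:monotone} and~\eqref{eq:phi} give
\begin{align*}
 \sum_mc^a_m\phi^a_n(m)\leq\sum_mc^a_m\phi^{1/2}_n(m)
 &=\frac{\E[w(N_n)C^a_{N_n}]}{\E\,w(N_n)}\\
 &<\frac{\E[w(N_n)C^{1/2}_{N_n}]}{\E\,w(N_n)}=\sum_mc^{1/2}_m\phi^{1/2}_n(m).
\end{align*}
The theorem follows from~\eqref{eq:fixed}.
\end{proof}

\section{The Bohr constant in every dimension}\label{sec:limit}

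From now on we work in case (I) and omit the index $b=a$. Thus $x=\cos^2(\theta/2)$, where $\theta$ is the geodesic distance.

For $d\geq3$, let $\Phi_d$ minimize $\int_\R|F(u)||u|^{d-3}\,du$ among the real even entire functions $F$ of exponential type at most one with $F(0)=1$. The minimizer is unique, and
\[
 \Phi_d(z)=\prod_{j=1}^\infty\Bigl(1-\frac{z^2}{\alpha_j^2}\Bigr),\qquad0<\alpha_1<\alpha_2<\cdots;
\]
see Dai, Gorbachev, and Tikhonov~\cite{DGT} and also~\cite[Section~2]{GRR}. For $d=2$ put $\Phi_2(z)=\sin z/z$. We shall use the following facts from~\cite[Lemma~12.1 and Proposition~12.2]{Solyanik}:
\begin{equation}\label{eq:convergence}
 |A_n|\leq1\ \text{ on }[0,1],\qquad A_n\Bigl(\cos^2\frac z{2n}\Bigr)\longrightarrow\Phi_d(z)\ \text{ locally uniformly on }\C.
\end{equation}
For $d=2$ they follow from $A_n(\cos^2(\theta/2))=\sin((n+1)\theta)/((n+1)\sin\theta)$.

Define
\[
 T=\sum_{j=1}^\infty\frac{\mathcal E_j}{\alpha_j^2},\qquad\text{so that}\qquad\E\,e^{-y^2T}=\frac1{\Phi_d(iy)}.
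\]
All its moments of real order are finite. For $p>0$ and integers $k\geq0$, they are given by
\begin{equation}\label{eq:moments}
 \E\,T^{k-p}=\frac{(-1)^k}{\Gamma(p)}\int_0^\infty y^{p-1}\frac{d^k}{dy^k}\frac1{\Phi_d(i\sqrt y)}\,dy.
\end{equation}

\begin{theorem}\label{thm:Bohr}
For every $d\geq2$ and $r>0$,
\begin{equation}\label{eq:Bohr}
 H_r(S^d)=\lim_{n\to\infty}n^rH_r(n,S^d)=\beta_{d,r},\qquad
 \beta_{d,r}=\frac{\E\,T^{(d-2-r)/2}}{2^r\,\Gamma(1+r/2)\,\E\,T^{(d-2)/2}}.
\end{equation}
Moreover, $n^rH_r(n,S^d)<\beta_{d,r}$ for every $n$.
\end{theorem}
\begin{proof}
Put $T_n=N_n/(4n^2)$. Formula~\eqref{eq:N} with $x=\exp(y^2/4n^2)$, together with~\eqref{eq:convergence}, gives $\E\,e^{-y^2T_n}\to1/\Phi_d(iy)$. Thus $T_n\to T$ in distribution.

Taking instead $x=\cos^2(z/2n)$, with $0<z<\alpha_1$ fixed, shows that $\E\,e^{z^2T_n}$ is bounded for large $n$. By Hurwitz's theorem, for every $J$ the $J$ smallest numbers $n^2(1-x_j)$ remain bounded. Hence, for large $n$ and all $y>0$,
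\[
 \E\,e^{-yT_n}\leq\prod_{j=1}^n\Bigl(1+\frac y{4n^2(1-x_j)}\Bigr)^{-1}\leq(1+\varepsilon_Jy)^{-J}
\]
with $\varepsilon_J>0$. Every positive or negative moment of $T_n$ is therefore bounded, and every real power of $T_n$ is uniformly integrable.

By~\eqref{eq:phi} and~\eqref{eq:fixed},
\[
 H_r(n,S^d)=\frac{\E[w(N_n)C_{N_n}]}{\E\,w(N_n)}.
\]
The relations $w(m)\sim m^{a-1}$ and~\eqref{eq:Cm} now give the limit in~\eqref{eq:Bohr}. For fixed $n$, Theorem~\ref{thm:doubling} says that $(2^kn)^rH_r(2^kn,S^d)$ increases strictly with $k$. Its first term is thus smaller than its limit $\beta_{d,r}$.
\end{proof}

On $S^2$, formula~\eqref{eq:moments} gives
\[
 H_r(S^2)=\frac{4\,\Gamma((r+1)/2)}{\sqrt\pi\,\Gamma(r/2)}\,(1-2^{-r-1})\,\zeta(r+1),
\]
which for $r=2$ is Solyanik's value $7\zeta(3)/4$. In the other even dimensions, $H(S^d)$ is a quotient of Taylor coefficients. If $1/\Phi_d(z)=\sum_j\gamma_jz^{2j}$ near zero, then $\E\,T^j=j!\,\gamma_j$, and
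\[
 H(S^{2k+2})=\frac{\gamma_{k-1}}{4k\,\gamma_k},\qquad k\geq1.
\]

\section{A Favard gap uniform in the degree}\label{sec:gap}

We next show that best approximation improves on the Bohr bound by a factor independent of $n$.

\begin{theorem}\label{thm:gap}
For every $d\geq2$ and $r>0$ there is $\delta_{d,r}>0$ such that
\begin{equation}\label{eq:gap}
 K_r(n,S^d)\leq(1-\delta_{d,r})H_r(n,S^d),\qquad n\geq2.
\end{equation}
Consequently $K_r(S^d)<H_r(S^d)$.
\end{theorem}

Let $\mathcal M_n$ consist of the complex measures on $S^d$ that annihilate $\mathcal H_{<n}$ and have total variation at most one. Put
\[
 \kappa_n(m)=\sup_{\mu\in\mathcal M_n}\norm{P_m*\mu}_1=\sup_{\mu\in\mathcal M_n}\norm{R_m*\mu}_1\leq\phi_n(m).
\]
Since $E_{n-1}(f)=\sup_{\mu\in\mathcal M_n}|\int f\,d\mu|$, Lemma~\ref{lem:mixture} gives
\begin{equation}\label{eq:Ksum}
 K_r(n,S^d)\leq\sum_{m\geq n}c_m\kappa_n(m)\leq H_r(n,S^d).
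\end{equation}
The supremum defining $\kappa_n(m)$ may be taken over real measures: apply the real bound to $\Re(e^{i\theta}\mu)$ and integrate in $\theta$. By weak-* compactness it is attained, and we may assume that the extremal measure has total variation one.

Write such a measure as $d\mu=\epsilon\,d|\mu|$ with $\epsilon=\pm1$, and let $g=\sgn(R_m*\mu)$. With $x=(1+\omega\cdot\eta)/2$, define the deficit
\begin{equation}\label{eq:deficit}
 D(\omega)=\phi_n(m)-\epsilon(\omega)(R_m*g)(\omega)
 =\int|R_m(x)|\,|g(\eta)-\epsilon(\omega)s(x)|\,d\sigma(\eta).
\end{equation}
Then
\begin{equation}\label{eq:meandeficit}
 \int D\,d|\mu|=\phi_n(m)-\kappa_n(m).
\end{equation}

Part (a) of the next lemma is the phase argument of~\cite[Theorem~15.2]{Solyanik}. For part (b) we show that a nearly extremal measure would split into small clusters of constant sign, so far apart that a polynomial of degree less than $n$ could follow their signs.

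\begin{lemma}\label{lem:gap}
\textup{(a)} If $n\geq2$, then $\kappa_n(n)<\phi_n(n)$.

\textup{(b)} There is $\varepsilon>0$, depending only on $d$, such that $\kappa_n(m)\leq\phi_n(m)-\varepsilon$ for all sufficiently large $n$ and all $m\in[n^2,2n^2]$.
\end{lemma}
\begin{proof}
(a) In the case of equality, for $|\mu|$-almost every $\omega$ we have $g(\eta)=\epsilon(\omega)s(x)$ for almost every $\eta$. The right-hand side changes sign on a nonempty finite union of latitude spheres. Since $d\geq2$, this set determines the axis $\pm\omega$. Thus $\mu$ is carried by two antipodal points. A measure of this kind that annihilates $\mathcal H_{<2}$ is zero, a contradiction.

(b) Suppose that the assertion fails. Along a sequence $n\to\infty$, with $n^2\leq m\leq2n^2$, the quantity~\eqref{eq:meandeficit} is then at most $\varepsilon_n^2$, where $0<\varepsilon_n\to0$. The set $\Omega_n=\{D\leq\varepsilon_n\}$ has $|\mu|(\Omega_n)\geq1-\varepsilon_n$. We claim that if $\omega_n,\omega_n'\in\Omega_n$ and $n\dist(\omega_n,\omega_n')$ is bounded, then
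\begin{equation}\label{eq:cluster}
 n\dist(\omega_n,\omega_n')\to0,\qquad\epsilon(\omega_n)=\epsilon(\omega_n')\ \text{ for large }n.
\end{equation}

Use the coordinates $\eta=\exp_{\omega_n}(u/n)$, $u\in\R^d$. It suffices to consider subsequences along which the two signs are constant, say $\epsilon$ and $\epsilon'$, and the coordinates of $\omega_n'$ tend to a point $v$. By~\eqref{eq:R},
\[
 |R_m|\geq P_m\,|A_n|\,\Prob(N_n\leq n^2).
\]
The probability has lower limit at least $\Prob(T<1/4)>0$. At distance $O(1/n)$ from its pole, $P_m$ is bounded below by a positive multiple of $n^d$, while $d\sigma$ is comparable to $n^{-d}du$. It follows from~\eqref{eq:deficit} and~\eqref{eq:convergence} that $g$ converges locally in measure both to $\epsilon\sgn\Phi_d(|u|)$ and to $\epsilon'\sgn\Phi_d(|u-v|)$. These functions change sign on spheres centered at $0$ and at $v$, respectively. As $d\geq2$, they can agree only if $v=0$ and $\epsilon=\epsilon'$. This proves~\eqref{eq:cluster}.

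Now put $l=\lfloor n/d\rfloor$ and consider the Jackson kernel
\[
 k(\theta)=\Bigl(\frac{\sin(l\theta/2)}{l\sin(\theta/2)}\Bigr)^{2d}.
\]
It is a polynomial in $\cos\theta$ of degree less than $n$. It satisfies $0\leq k(\theta)\leq\min\{1,(\pi/l\theta)^{2d}\}$ and tends to one when $n\theta\to0$. For a constant $M$, choose a maximal $(M/n)$-separated subset $\{\omega_i\}$ of $\Omega_n$, and set
\[
 p(\omega)=\sum_i\epsilon(\omega_i)\,k(\dist(\omega,\omega_i))\in\mathcal H_{<n}.
\]
At most one $\omega_i$ lies at distance less than $M/2n$ from a given point, and $O(j^d)$ of them lie within $jM/n$. Apart from that one term, the moduli of the terms thus add up to $O(M^{-2d})$. Fix $M$ so that this is at most $1/4$. Then $|p|\leq5/4$ everywhere.

Every $\omega\in\Omega_n$ is within $M/n$ of some $\omega_i$. By~\eqref{eq:cluster}, $\epsilon(\omega)p(\omega)\geq3/4-o(1)$ uniformly on $\Omega_n$. Hence $\int p\,d\mu\geq3/4-o(1)$, although $\mu\in\mathcal M_n$. This contradiction proves (b).
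\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By~\eqref{eq:fixed},~\eqref{eq:Ksum}, and part (a), the difference $H_r(n,S^d)-K_r(n,S^d)$ is positive for each $n\geq2$. For large $n$, part (b) bounds it below by $\varepsilon(C_{n^2}-C_{2n^2})$. By~\eqref{eq:Cm}, this is asymptotic to a positive multiple of $n^{-r}$. Theorem~\ref{thm:Bohr} now gives~\eqref{eq:gap}, and also
\[
 K_r(S^d)\leq\max\{H_r(1,S^d),\,(1-\delta_{d,r})\beta_{d,r}\}<\beta_{d,r}.\qedhere
\]
\end{proof}

\section{Euclidean heat flow with a spectral gap}\label{sec:heat}

The preceding argument gives no control of $\delta_{d,r}$ as $d$ grows. To obtain such control we turn to $\R^d$. We shall see that the heat flow makes a function without frequencies in the unit ball small in $L^\infty$ shortly after time $d/2$. In $L^1$ this happens earlier by a fixed factor.

For $\Re z>0$ put
\[
 p_z(u)=(4\pi z)^{-a}e^{-|u|^2/4z},\qquad\text{so that}\qquad\widehat p_z(\xi)=e^{-z|\xi|^2},\quad\norm{p_z}_1=\Bigl(\frac{|z|}{\Re z}\Bigr)^a.
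\]
Let $\mathcal{PW}_\tau$ be the space of integrable functions on $\R^d$ with spectrum in $\{|\xi|\leq\tau\}$. Holomorphic extension in time was used by Mendel and Naor~\cite{MN} for a related question on the discrete cube. We need the following standard fact. If $v$ is bounded and holomorphic for $\Re z>x$, and $v(t)=O(e^{-ct})$ as $t\to+\infty$ for every $c<c_0$, then
\begin{equation}\label{eq:PL}
 |v(z)|\leq e^{-c_0(\Re z-x)}\sup|v|.
\end{equation}
To prove it, apply the Phragm\'en--Lindel\"of principle to $e^{cz}v(z)$ in the two quadrants and then in the half-plane.

\begin{lemma}\label{lem:linear}
If $h\in L^\infty(\R^d)$ annihilates $\mathcal{PW}_\tau$, then
\begin{equation}\label{eq:linear}
 \Bigl|z^{-a}\int p_zh\Bigr|\leq x^{-a}e^{-\tau^2(\Re z-x)}\norm h_\infty,\qquad\Re z\geq x>0.
\end{equation}
Consequently, if $\rho=\tau^2\Re z/a\geq1$, then
\begin{equation}\label{eq:distance}
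 \dist_{L^1}(p_z,\mathcal{PW}_\tau)\leq(\rho e^{1-\rho})^a\norm{p_z}_1.
\end{equation}
\end{lemma}
\begin{proof}
The left-hand side of~\eqref{eq:linear} is at most $(\Re z)^{-a}\norm h_\infty$. For $c<\tau^2$, take a smooth $\chi$ supported in $\{|\xi|\leq\tau\}$ and equal to one near $\{|\xi|^2\leq c\}$. In $\int p_th$ we may replace $p_t$ by the function with Fourier transform $(1-\chi)e^{-t|\xi|^2}$, whose $L^1$ norm is $O(e^{-ct})$. Thus~\eqref{eq:PL} gives~\eqref{eq:linear}. The choice $x=a/\tau^2$ and the Hahn--Banach theorem give~\eqref{eq:distance}.
\end{proof}

For integrable functions there is additional cancellation far from the real axis. It comes from a quadratic estimate.

\begin{lemma}\label{lem:far}
Let $\mu\in L^1(\R^d)$ and $\widehat\mu=0$ on the unit ball. If $z=x+is$ with $0<x\leq a$ and $|s|\geq13a$, then
\[
 \norm{p_z*\mu}_1\leq3e^{-x/8}\norm{p_z}_1\norm\mu_1.
\]
\end{lemma}
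\begin{proof}
By conjugation we may assume $s>0$. Write $1/z=\alpha-i\gamma$, so that $0<\alpha<\gamma\leq1/s$. Up to a constant of modulus one, $p_z(u)/\norm{p_z}_1$ equals $p_{1/\alpha}(u)e^{i\gamma|u|^2/4}$. Put
\[
 t=\frac1\alpha-\frac1\gamma,\qquad k(u)=p_{1/\gamma}(u)e^{i\gamma|u|^2/4}.
\]
Insert $p_{1/\alpha}=p_t*p_{1/\gamma}$ in the convolution with $\mu$, and expand the phase by $|y+v-u|^2=|y-u|^2+2v\cdot(y-u)+|v|^2$. The triangle inequality gives
\begin{equation}\label{eq:window}
 \frac{\norm{p_z*\mu}_1}{\norm{p_z}_1}\leq\iint p_t(v)\Bigl|\int k(y-u)\mu(u)e^{-i\gamma v\cdot u/2}\,du\Bigr|\,dv\,dy.
\end{equation}

The function $k$ has norm one and is a multiple of $p_\zeta$, where $\zeta=(1+i)/2\gamma$ and $\Re\zeta\geq13a/2$. Apply~\eqref{eq:distance} with $\tau=1/2$. Here $\rho\geq13/8$, so $\rho e^{1-\rho}<0.87<e^{-1/8}$. There is therefore $\psi\in\mathcal{PW}_{1/2}$ with
\[
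 \norm{k-\psi}_1\leq e^{-a/8}\leq e^{-x/8},\qquad\norm\psi_1\leq2.
\]
Replacing $k$ by $\psi$ changes the right-hand side of~\eqref{eq:window} by at most $e^{-x/8}\norm\mu_1$.

For each $y$, the Fourier transform of $\mu_y(u)=\psi(y-u)\mu(u)$ vanishes for $|\xi|<1/2$. Consider
\[
 Q(\lambda)=\iint e^{-|u-u'|^2/4\lambda}\mu_y(u)\overline{\mu_y(u')}\,du\,du'.
\]
This function is holomorphic and bounded by $\norm{\mu_y}_1^2$ for $\Re\lambda>0$. For $\lambda>0$ it equals $(\lambda/\pi)^a\int|\widehat\mu_y|^2e^{-\lambda|\xi|^2}d\xi$, which is $O(e^{-c\lambda})$ for every $c<1/4$. By~\eqref{eq:PL},
\[
 Q(\lambda)\leq e^{-\lambda/4}\norm{\mu_y}_1^2,\qquad\lambda>0.
\]
Since $1/(t\gamma^2)\geq\alpha/\gamma^2\geq x$, the Cauchy--Schwarz inequality yields
\[
 \int p_t(v)|\widehat\mu_y(\gamma v/2)|\,dv\leq Q\Bigl(\frac1{t\gamma^2}\Bigr)^{1/2}\leq e^{-x/8}\norm{\mu_y}_1.
\]
It remains to integrate in $y$ and use $\int\norm{\mu_y}_1dy\leq2\norm\mu_1$.
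\end{proof}

\begin{proposition}\label{prop:early}
Let $\mu\in L^1(\R^d)$ and $\widehat\mu=0$ on the unit ball. For $t=0.995\,a$,
\[
 \norm{p_t*\mu}_1\leq3\exp(-5\cdot10^{-7}a)\norm\mu_1.
\]
\end{proposition}
\begin{proof}
Assume $\norm\mu_1=1$, fix $g$ with $\norm g_\infty\leq1$, and put $x=0.994\,a$. The function
\[
 v(z)=e^{z-x}\Bigl(\frac xz\Bigr)^a\int(p_z*\mu)\,g
\]
is bounded by one for $\Re z\geq x$. This is~\eqref{eq:linear} with $\tau=1$ and $h(u)=\int\mu(y)g(u+y)\,dy$. By Lemma~\ref{lem:far}, $|v(x+is)|\leq3e^{-x/8}$ when $|s|\geq13a$. This part of the boundary has harmonic measure $\frac2\pi\arctan\frac1{13000}$ at the point $t$. The two-constants theorem therefore gives
\[
 \Bigl|\int(p_t*\mu)\,g\Bigr|\leq3\exp\Bigl\{a\Bigl(\log\frac{995}{994}-\frac1{1000}-\frac{0.994}{4\pi}\arctan\frac1{13000}\Bigr)\Bigr\}.
\]
The first two terms in the parentheses add up to less than $5.54\cdot10^{-6}$, and the last is less than $-6.08\cdot10^{-6}$.
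\end{proof}

\section{A Favard gap uniform in the dimension}\label{sec:dimension}

We now transfer these estimates to the sphere. Here $r=2$.

\begin{theorem}\label{thm:dimension}
We have
\begin{equation}\label{eq:dimension}
 \lim_{d\to\infty}\frac{H(S^d)}d=\frac12,\qquad\limsup_{d\to\infty}\frac{K(S^d)}d\leq\frac{0.995}2.
\end{equation}
Consequently there is an absolute constant $c>0$ such that
\[
 K(S^d)\leq(1-c)H(S^d)\qquad\text{for every }d\geq2.
\]
\end{theorem}

The last assertion follows from~\eqref{eq:dimension} for large $d$, and from Theorem~\ref{thm:gap} for the finitely many other dimensions. The first limit is consistent with Gorbachev's description of the zeros of $\Phi_d$ on the scale $d$~\cite{Gorbachev2}, where Bessel functions of order close to $d$ also serve as test functions.

\begin{proof}[Proof of the first relation in~\eqref{eq:dimension}]
Fix $d\geq3$ and $t>0$, take $m=\lfloor n^2/t\rfloor$, and let $n\to\infty$. In the coordinates $\eta=\exp_\omega(u/n)$, the density of the probability measure $P_m\,d\sigma$ tends to $p_t(u)$ pointwise, and hence in $L^1$. Passing to the limit in~\eqref{eq:phi}, as in Section~\ref{sec:limit}, gives
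\[
 \phi(t):=\lim_{n\to\infty}\phi_n(m)=\int p_t(u)\sgn\Phi_d(|u|)\,du=\frac{\E[T^{a-1};\,4tT\leq1]}{\E\,T^{a-1}}.
\]
Thus $\phi$ is nonincreasing, $0\leq\phi\leq1$, and~\eqref{eq:Bohr} becomes $H(S^d)=\int_0^\infty\phi(t)\,dt$.

The function $\sgn\Phi_d(|u|)$ annihilates $\mathcal{PW}_1$. It is enough to check this on real radial functions $F(|u|)$, and there it is the vanishing of the first variation at $\Phi_d$ in the direction $z^2F(z)$. By~\eqref{eq:linear}, $\phi(t)\leq(et/a)^ae^{-t}$ for $t\geq a$. Therefore
\[
 H(S^d)\leq a+(e/a)^a\Gamma(a+1)=d/2+O(\sqrt d).
\]

For the lower bound, it suffices to prove that $\phi(\vartheta a)\to1$ as $d\to\infty$ for each $\vartheta\in(0,1)$. By~\eqref{eq:R} and~\eqref{eq:convergence}, $(P_m-R_m)/P_m(1)$ is bounded by two. It is a cosine polynomial in the geodesic distance, of degree less than $n$. Bernstein's inequality, a normal-family argument, and Fatou's lemma therefore give an even entire function $\psi$ of type at most one, bounded on $\R$, with
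\begin{equation}\label{eq:psi}
 \int_{\R^d}|p_t(u)-\psi(|u|)|\,du\leq\phi(t).
\end{equation}
Fix $\chi\in C_c^\infty(1,\infty)$ with $0\leq\chi\leq1$ and $\chi(\vartheta^{-1/2})=1$, and put
\[
 h(\rho)=\rho\int\chi(\lambda)J_{d-1}(\lambda\rho)\,d\lambda.
\]
On $\R^{2d}$, the function $|u|^{-d}h(|u|)$ is a Schwartz function with spectrum outside the closed unit ball. By the Paley--Wiener theorem, $\psi(|u|)$ has spectrum inside that ball. Their orthogonality means that $\int_0^\infty\psi(\rho)h(\rho)\rho^{d-1}d\rho=0$. So~\eqref{eq:psi} gives
\begin{equation}\label{eq:test}
 \int_{\R^d}p_t(u)h(|u|)\,du\leq\phi(t)\norm h_\infty.
\end{equation}

We claim that $h(\rho)-\chi((d-1)/\rho)\to0$ uniformly in $\rho>0$ as $d\to\infty$. This is clear for bounded $\rho$. With $\check\chi(\xi)=\int\chi(\lambda)e^{i\lambda\xi}d\lambda$, Bessel's integral gives
\[
 h(\rho)=\frac\rho{2\pi}\int_{-\pi/2}^{3\pi/2}\check\chi(\rho\sin\theta)e^{-i(d-1)\theta}\,d\theta.
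\]
Substitute $\theta=\xi/\rho$ on the first half of the interval and $\theta=\pi-\xi/\rho$ on the second. As $\rho\to\infty$, the function $\check\chi(\rho\sin(\xi/\rho))\mathbf1_{|\xi|\leq\pi\rho/2}$ tends to $\check\chi$ in $L^1$ by dominated convergence. Hence, uniformly in $d$, the two halves equal $\chi((d-1)/\rho)+o(1)$ and $\pm\chi(-(d-1)/\rho)+o(1)=o(1)$. This proves the claim.

For $t=\vartheta a$, the quantity $|u|/d$ tends to $\sqrt\vartheta$ in probability with respect to $p_t(u)\,du$. The left-hand side of~\eqref{eq:test} and $\norm h_\infty$ thus both tend to one, and so does $\phi(\vartheta a)$.
\end{proof}

For the second relation we must pass from entire functions to spherical polynomials with a loss independent of the dimension.

\begin{lemma}\label{lem:restriction}
Let $F$ be a bounded function on $\R^{d+1}$ with spectrum in $\{|\xi|\leq\tau\}$. For every $y>0$,
\[
 E_{n-1}(F|_{S^d})\leq e^{\tau\sinh y-ny}\norm F_\infty.
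\]
\end{lemma}
\begin{proof}
For $\mu\in\mathcal M_n$, the entire function $v(z)=\int F(z\omega)\,d\mu(\omega)$ vanishes to order at least $n$ at zero, and $|v(z)|\leq e^{\tau|\Im z|}\norm F_\infty$. For $|\lambda|<1$ put
\[
 z=\frac{2\lambda}{1+\lambda^2}\cosh y,\qquad\zeta=\frac{1-\lambda^2}{1+\lambda^2}\cosh y.
\]
Then $\Re\zeta>0$ and $\zeta^2=\cosh^2y-z^2$. Consequently
\[
 2(\Re\zeta)^2=|\zeta^2|+\Re\zeta^2\geq|z^2|-\Re z^2=2(\Im z)^2.
\]
Thus $v(z)e^{-\tau\zeta}$ is bounded by $\norm F_\infty$ in the disk, and by $|\lambda|^n\norm F_\infty$ in view of the Schwarz lemma. At $\lambda=e^{-y}$ we have $z=1$ and $\zeta=\sinh y$. Taking the supremum of $|v(1)|$ over $\mu$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the second relation in~\eqref{eq:dimension}]
If $n\leq0.4d$, then $n^2K(n,S^d)\leq0.4d$ by~\eqref{eq:trivial} and~\eqref{eq:Ksum}. Let $n>0.4d$ and $d\geq3$. Fix $\vartheta\in(0,1)$, and put
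\[
 \tau=\vartheta n,\qquad t=\frac{0.995\,(d+1)}{2\tau^2}.
\]
For a continuous function $f$ on $S^d$, let $\widetilde f(u)=f(u/|u|)$. Let $Vf$ be the restriction to $S^d$ of the convolution $p_t*\widetilde f$, taken in $\R^{d+1}$.

Apply Proposition~\ref{prop:early} in $\R^{d+1}$, after rescaling by $\tau$. By the Hahn--Banach theorem, there is a bounded $F$ with spectrum in $\{|\xi|\leq\tau\}$ such that
\[
 \|p_t*\widetilde f-F\|_\infty\leq3e^{-2\cdot10^{-7}d}\norm f_\infty.
\]
In particular, $\norm F_\infty\leq4\norm f_\infty$. Now use Lemma~\ref{lem:restriction} with a fixed $y$ for which $\vartheta\sinh y<y$. We obtain $E_{n-1}(Vf)\leq\varepsilon_d\norm f_\infty$, where $\varepsilon_d\to0$ and $\varepsilon_d$ does not depend on $n>0.4d$. The operator $V$ commutes with rotations and so preserves $\mathcal H_{<n}$. Subtracting a best approximant from $f$ therefore gives
\begin{equation}\label{eq:V}
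 E_{n-1}(Vf)\leq\varepsilon_dE_{n-1}(f).
\end{equation}

Suppose now that $f$ is smooth and $\norm{\Delta f}_\infty\leq1$. The distributional Euclidean Laplacian of $\widetilde f$ is $|u|^{-2}(\Delta f)(u/|u|)$. The function $|u|^{-2}$ is superharmonic in $\R^{d+1}$, so on the unit sphere
\[
 |f-Vf|\leq\int_0^tp_s*|\cdot|^{-2}\,ds\leq t.
\]
Together with~\eqref{eq:V}, this yields $E_{n-1}(f)\leq t/(1-\varepsilon_d)$ for large $d$. Hence $\limsup K(S^d)/d\leq0.995/(2\vartheta^2)$, and we let $\vartheta\to1$.
\end{proof}

\section{Lower bounds for the Favard constant}\label{sec:lower}

We finally show that the gain of best approximation is limited to a constant factor.

\begin{theorem}\label{thm:lower}
We have
\[
 \liminf_{n\to\infty}n^2K(n,S^2)\geq\frac{4\pi^2}{27},\qquad
 \liminf_{d\to\infty}\frac{K(S^d)}d\geq\frac1{2e^2}.
\]
\end{theorem}

Both bounds come from periodic functions. By the frequencies of a lattice $\Lambda\subset\R^d$ we mean the vectors $\xi$ with $\xi\cdot\Lambda\subset2\pi\mathbb Z$.

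\begin{lemma}\label{lem:periodic}
Suppose that all nonzero frequencies of $\Lambda$ have length at least one. Let $f$ be real, continuous, and $\Lambda$-periodic, with weak Laplacian bounded by one. Then
\[
 \kappa:=\liminf_{n\to\infty}n^2K(n,S^d)\geq\tfrac12(\max f-\min f).
\]
\end{lemma}
\begin{proof}
Mollify $f$ and replace it by $\vartheta^2f(u/\vartheta)$, with $\vartheta<1$ close to one. We may thus assume that $f$ is smooth and that the nonzero frequencies have length greater than one. Take $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1=\chi(0)$, and define on $S^d$
\[
 f_n(u,u_{d+1})=\chi(\sqrt n\,u)f(nu).
\]
On functions of $u$ alone, the spherical Laplacian is $\sum\partial_i^2-\sum u_iu_j\partial_i\partial_j-d\sum u_i\partial_i$. Hence $\norm{\Delta f_n}_\infty\leq n^2+O(n^{3/2})$.

A best approximant to $f_n$ can be chosen even in $u_{d+1}$. It is then a polynomial $Q_n(u)$ of degree less than $n$, bounded by $2\norm f_\infty$ on the unit ball. For real $u$ and a unit vector $\xi$, the Bernstein--Walsh inequality on a chord gives
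\[
 |Q_n((u+z\xi)/n)|\leq2\norm f_\infty e^{|\Im z|+o(1)},
\]
locally uniformly in $u$ and $z\in\C$. Along a suitable subsequence, $Q_n(u/n)$ therefore converges to a bounded function $F$ with spectrum in the closed unit ball and with $\norm{f-F}_\infty\leq\kappa$. A weak-* limit of averages of the $\Lambda$-translates of $F$ over large boxes has the same properties and is periodic. It is thus constant, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an equilateral triangle of height $2\pi$, and let $\ell_1,\ell_2,\ell_3$ be the distances to its sides. Its classical torsion function $f=\ell_1\ell_2\ell_3/(2\pi)$ satisfies $-\Delta f=1$, vanishes on the boundary, and equals $4\pi^2/27$ at the center. Extend $f$ to the plane by odd reflections. Its weak Laplacian is $\pm1$, and it is periodic under the triangular lattice of side $4\pi/\sqrt3$. The shortest nonzero frequencies of this lattice have length one, so Lemma~\ref{lem:periodic} gives the first bound.

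Let $V_d$ be the volume of the unit ball in $\R^d$. By the Minkowski--Hlawka theorem, some lattice of covolume $V_d$ has no nonzero point in the open unit ball. Take it as the frequency lattice of $\Lambda$. The covolume of $\Lambda$ is then the volume of a ball of radius $R=2\pi V_d^{-2/d}\sim d/e$.

Fix $\vartheta\in(0,1)$. The set $\Omega=\Lambda+\{|u|<\vartheta R\}$ has density $\gamma\leq\vartheta^d$. Let $W$ be a real even periodic solution of $-\Delta W=\mathbf1_\Omega-\gamma$, and let $v$ be a point where $W$ is minimal. The function $W(u)+(1-\gamma)|u|^2/2d$ is harmonic for $|u|<\vartheta R$, so
\[
 W(0)-W(v)\geq(1-\vartheta^d)\frac{\vartheta^2R^2}{2d}.
\]
The Laplacian of $f(u)=W(u)-W(u-v)$ is bounded by one, and $f(0)=-f(v)=W(0)-W(v)$. Apply Lemma~\ref{lem:periodic}, let $d\to\infty$, and then let $\vartheta\to1$.
\end{proof}

On $S^2$ we thus have
\[
 1.462\ldots=\frac{4\pi^2}{27}\leq K(S^2)<\frac{7\zeta(3)}4=2.103\ldots,
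\]
and the periodic constant $\pi^2/8$ is not the limit of $n^2K(n,S^2)$. We have not found the exact value of $K(S^d)$ for any $d\geq2$, and we do not know whether the triangular tiling is extremal. The constants $\delta_{d,r}$ and $c$ depend on a compactness argument and are not explicit. The number $0.995$ has not been optimized.

\end{document}
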